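\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{num}{}[section]}
\theoremstyle{plain}
\newtheorem{theorem}[num]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[num]{Lemma}
\newtheorem{proposition}[num]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BX}{{\mathcal B}(X)}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pocc}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\dl}{\delta_\omega}

\begin{document}

\title[Products of projections without reflexivity]{Convergence of products
of hermitian projections in Banach spaces without reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Hilbert space, products of finitely many orthoprojections converge
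strongly in a periodic or quasi-periodic order, and weakly in any order.
We extend this theory to hermitian projections in a complex Banach space and,
more generally, to the spectral projections of hermitian operators at an isolated
end point of the spectrum. Periodic, averaged, quasi-periodic and almost all
random products converge strongly in every space which does not contain $c_0$.
For separable spaces this condition is also necessary, up to renorming.
Weak convergence in an arbitrary order holds in every reflexive space, and the
optimal estimate $\|T^n-T^{n+1}\|=O(1/n)$ for averaged products holds in every
space. The proofs rest on Harnack's inequality for holomorphic families of
contractions and on an isospectral flow of hermitian operators.
\end{abstract}

\maketitle

\section{Introduction and background}

\begin{num}
{\bf The subject of this paper.}
Let $P_1,\dots,P_N$ be orthoprojections in a Hilbert space. The classical theory
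of the products $P_{k_n}\cdots P_{k_1}$ has three parts. First, these products
converge strongly if the order $(k_n)$ is periodic (von Neumann \cite{vN},
Halperin \cite{Ha}) or quasi-periodic (Sakai \cite{Sa}), and so do the iterates
of a convex combination of the $P_k$ (Lapidus \cite{Lap}). For random orders see
\cite{MCB,Th}. Second, they converge weakly in every order (Amemiya and And\^o
\cite{AA}), though not always strongly \cite{KM}. Third, $T=P_N\cdots P_1$ is a
Ritt operator, that is, $\|T^n-T^{n+1}\|=O(1/n)$; see \cite{DD,Cr,BS1}.

Bruck and Reich \cite{BR} and Reich \cite{Re} carried the theorems of Halperin
and Lapidus over to uniformly convex spaces. Badea and Lyubich \cite{BL} treated
convex combinations of products, and added two new cases: uniformly smooth spaces,
and special projections, such as the hermitian ones, in reflexive spaces.
Rates of convergence were studied in \cite{BGM,BS2}. Dye, Khamsi and Reich
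\cite{DKR} extended the Amemiya--And\^o theorem to contractions satisfying
their condition (W) in a smooth reflexive space. In all these convergence theorems
the space is reflexive, so that a candidate for the limit is supplied by weak
compactness. Oppenheim \cite{Op} dispenses with reflexivity, at the price of a
quantitative hypothesis on the angles between the projections.

We show that for hermitian projections all three parts of the Hilbert space theory
hold with no hypothesis on convexity, smoothness or angles. For the first part
reflexivity is not needed either: the only obstruction is a copy of $c_0$.
\end{num}

\begin{num}\label{num:facts}
{\bf Spaces and operators.}
Throughout, $X$ is a complex Banach space and $\BX$ is the algebra of its bounded
operators. As in \cite{BL}, an \emph{orthoprojection} is a projection of norm at
most $1$. A \emph{state} is a functional $\om\in\BX^*$ with $\|\om\|=\om(I)=1$.
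The values of all states at $A$ form the \emph{numerical range} $V(A)$.
We use the following standard facts, see \cite{BD}.

If $\ld\notin V(A)$ then $\|(\ld-A)^{-1}\|\le 1/\operatorname{dist}(\ld,V(A))$.
If $V(A)$ lies in the closed right half-plane then $\|e^{-A}\|\le1$.

An operator $h$ is \emph{hermitian} if $V(h)\subset\R$ or, equivalently, if
$e^{ith}$ is an isometry for all real $t$. Then $V(h)$ is the convex hull of the
spectrum $\sigma(h)$, the norm of $h$ equals its spectral radius, and
$\|e^h\|=e^{\max\sigma(h)}$. The hermitian operators form a real Banach space,
which contains $i[a,b]=i(ab-ba)$ along with $a$ and $b$. In general it does not
contain $a^2$, and there is no spectral theorem. If $a(t)$ is hermitian and
continuous in $t$, then the solutions of $u'=iau$ and of $u'=iua$ with $u(0)=I$
consist of invertible isometries.

For hermitian $a,b$ we write $a\le b$ if $V(b-a)\subset[0,\infty)$. An operator
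$h$ is hermitian and satisfies $h\ge0$ if and only if $\|e^{-\zeta h}\|\le1$ for
$\re\zeta\ge0$. This property is preserved by bounded strong limits and by
conjugation with invertible isometries. It is also preserved by the compression
$h\mapsto Ph|_{\Ran P}$, where $P$ is an orthoprojection, because the composition
of a state with this compression is a state.
\end{num}

\begin{num}
{\bf Projections.}
We say that a hermitian operator $h\ge0$ \emph{has a gap} if the limit
$$P=\lim_{t\to\infty}e^{-th}$$
exists in norm, and we then call $P$ the \emph{ground projection} of $h$.
By the facts above, this happens exactly when $0$ is not an accumulation point of
$\sigma(h)$. In that case $P$ is an orthoprojection, $\Ran P=\Ker h$,
$\Ker P=\Ran h$, and $h$ is invertible on $\Ker P$. Thus the nonzero ground
projections are the spectral projections of hermitian operators at an isolated
end point of the spectrum.

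\emph{Every hermitian projection is a ground projection}: take $h=I-P$.
Other examples, not hermitian in general, are the map $A\mapsto pAp$ on a
Schatten class, where $p$ is an orthoprojection, the Peirce projections $P_0(e)$
and $P_2(e)$ of a JB$^*$-triple, and the projection onto the lowest weight
space of a norm continuous isometric representation of the circle.
\end{num}

\begin{num}
{\bf Averaged products and the main result.}
Let $\pocc$ be the convex hull of all products of given projections
$P_1,\dots,P_N$. Write $T\in\pocc$ as a combination of products with positive
coefficients, and let $F_T$ be the set of indices which occur. We call $T$
\emph{complete} if $F_T=\{1,\dots,N\}$. A sequence $(T_n)$ in $\pocc$ is
\emph{regular} if it takes finitely many values and there are integers
$0=n_0<n_1<\cdots$ with $n_i=O(i)$ such that every product
$T_{n_i}\cdots T_{n_{i-1}+1}$ is complete.

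A constant sequence with a complete value is regular, and so is $(P_{k_n})$ if
each index recurs with bounded gaps. By Birkhoff's theorem, $(P_{k_n})$ is almost
surely regular if $(k_n)$ is a stationary ergodic process, for instance an
independent one, in which each index has positive probability.

\begin{mainthm}
Let $P_1,\dots,P_N$ be ground projections, for example hermitian projections,
in a complex Banach space $X$. Put
$$M=\bigcap_k\Ran P_k,\qquad Z=\overline{\Ker P_1+\dots+\Ker P_N}.$$
\begin{itemize}
\item[(i)] For every $T\in\pocc$ we have $\|T^n-T^{n+1}\|=O(1/n)$. For every
regular sequence $(T_n)$ and every $k$ we have $\|T_n\cdots T_1(I-P_k)\|\to0$.

\item[(ii)] Suppose that $X$ has no subspace isomorphic to $c_0$. Then
$X=M\oplus Z$, the projection $E$ onto $M$ along $Z$ is an orthoprojection, and
$T_n\cdots T_1\to E$ strongly for every regular sequence $(T_n)$. In particular,
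the iterates of every $T\in\pocc$ converge strongly to an orthoprojection onto
$\bigcap_{k\in F_T}\Ran P_k$.

\item[(iii)] Suppose that $X$ is reflexive. Then $P_{k_n}\cdots P_{k_1}\to E$
weakly for every order in which each index occurs infinitely often.
\end{itemize}
\end{mainthm}

Part (ii) applies to all weakly sequentially complete spaces, all separable duals
and all spaces of finite cotype. It leads to the following characterization.
\emph{A separable complex Banach space contains no copy of $c_0$ if and only if,
in every equivalent norm, $(P_1P_2)^n$ converges strongly for all hermitian
projections $P_1,P_2$.} We shall also see that (iii) fails in the trace class,
and that (ii) fails there for spectral projections at a middle point of the
spectrum. We do not claim that regularity is the weakest possible condition on
the order.

Ground projections belong to the class (D) of \cite{BL}, defined by
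$\|P-rI\|\le1-r$ for some $r\in(0,1)$. Hence the convergence of $T^n$ in a
reflexive space is contained in \cite{BL}, where the range of the limit is
identified under an additional hypothesis. Condition (D) gives only the exponent
$1/2$ in place of $1$ in (i); compare \cite{BS2}. For two hermitian projections,
convergence of $T^n$ without reflexivity can be derived from the work of Crabb,
Duncan and McGregor \cite{CDM}, who showed that the extremal Banach algebra on two
hermitian involutions is isomorphic to a $C^*$-algebra. Finally, Badea and Seifert
\cite{BS1} observed that in a space without $c_0$ the iterates of $T$ converge if
all series $\sum(T^n-T^{n+1})x$ are weakly unconditionally Cauchy. That hypothesis
can fail in our setting, see \ref{num:trace}.
\end{num}

\begin{num}
{\bf Plan of the paper.}
Section 2 introduces the defect of a contraction. Its main feature is that all the
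factors of a product can be changed at once, at a cost independent of their number.
Section 3 deals with a complex version of the class (D), which gives the Ritt
estimate and a comparison between $\pocc$ and one hermitian semigroup.
The decomposition $X=M+Z$ is obtained in Section 4, and the Main Theorem is proved
in Section 5. The Appendix (Section 6) contains the examples.
\end{num}

\section{The defect of a contraction}

\begin{num}
{\bf Definitions and first properties.}
For a contraction $T$ and a functional $\om$ in the closed unit ball of $\BX^*$
we define the \emph{defect}
$$\dl(T)=1-\re\om(T)\in[0,2].$$
It is affine in $T$. Unless we say otherwise, an inequality containing $\om$ is
asserted for all $\om$ in this ball. The letter $C$ denotes constants which do not
depend on $\om$. By the Hahn--Banach theorem,
\begin{equation}\label{eq:disc}
|\om(D)|\le C\dl(T)\ \text{ for all }\om
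\quad\Longleftrightarrow\quad
\|T+zD\|\le1\ \text{ for }|z|\le1/C.
\end{equation}
Two contractions $S,T$ are called \emph{$C$-close} if
$$|\om(S-T)|\le C\min(\dl(S),\dl(T)).$$
Their defects then differ by a factor of at most $1+C$. Note that the inequality
$|\om(S-T)|\le\frac12\dl(S)$ implies that $S$ and $T$ are $1$-close. Closeness is a
quantitative form of the Shmul'yan equivalence of Hilbert space contractions,
for which see \cite{BSu}.

Let $F$ be a holomorphic function whose values are contractions. Then $1-\om(F)$
has nonnegative real part. If $F(z)=\sum F_jz^j$ is defined on the unit disc,
Carath\'eodory's inequality gives
\begin{equation}\label{eq:car}
|\om(F_j)|\le2\dl(F(0))\qquad(j\ge1).
\end{equation}
Summing over $j$ and using a conformal map, we get Harnack's inequality in the
following form. \emph{If $F$ is defined on a simply connected domain other than
$\C$, and $\rho$ is the pseudo-hyperbolic distance between $z$ and $w$ in this
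domain, then $F(z)$ and $F(w)$ are $2\rho/(1-\rho)$-close.} For the right
half-plane this yields
\begin{align}
&F(s)\text{ and }F(t)\text{ are }(t/s-1)\text{-close}\qquad(0<s\le t),
\label{eq:har}\\
&F(1)\text{ and }F(1+i\tau)\text{ are }(4+\tau^2)\text{-close}\qquad(\tau\in\R).
\label{eq:har2}
\end{align}
\end{num}

\begin{lemma}\label{lem:prod}
Let $S_1,\dots,S_n$ be contractions.
\begin{itemize}
\item[(i)] If $T_j$ is $C$-close to $S_j$ for every $j$, then $T_n\cdots T_1$ is
$\Gamma(C)$-close to $S_n\cdots S_1$, where $\Gamma(C)$ depends only on $C$.
\item[(ii)] If $|\om(D_j)|\le C\dl(S_j)$ for every $j$, then
$$\sum_{j=1}^n|\om(S_n\cdots S_{j+1}D_jS_{j-1}\cdots S_1)|\le2C\dl(S_n\cdots S_1).$$
\end{itemize}
\end{lemma}
\begin{proof}
(i). Let $U$ be the convex hull of the open discs of radius $1/C$ centred at $0$
and $1$. By \eqref{eq:disc} and convexity, $S_j+z(T_j-S_j)$ is a contraction for
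$z\in U$. Apply Harnack's inequality in $U$ to the product of these functions.

(ii). Apply \eqref{eq:car} to the linear term of the product of the functions
$S_j+z\ep_jD_j/C$, with suitable constants $\ep_j$ of modulus $1$.
\end{proof}

We need the smooth functional calculus of a hermitian operator $h$, see \cite{CF}.
If $f\in C^\infty(\R)$ coincides near $\sigma(h)$ with
$\int\psi(\tau)e^{-i\tau\ld}d\tau$, where $\psi$ is a Schwartz function, then
$f(h)=\int\psi(\tau)e^{-i\tau h}d\tau$. This calculus is multiplicative and extends
the holomorphic one. Below, $\|f\|$ is the norm of $f$ in $C^4[-2,2]$.

\begin{lemma}\label{lem:one}
Let $0\le h\le I$. With an absolute constant $C$ we have
\begin{itemize}
\item[(i)] $|\om(f(h))|\le C\|f\|\,\dl(e^{-h})$ whenever $f(0)=0$;
\item[(ii)] $\dl(e^{-h})\le C(\dl(I)+|\om(h)|)$.
\end{itemize}
If $h$ has a gap and $P$ is its ground projection, then, with $C$ depending on $h$,
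\begin{itemize}
\item[(iii)] $P$ and $e^{-h}$ are $C$-close, and $|\om(h)|+|\om(I-P)|\le C\dl(P)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i). Fix a smooth function $\chi$ supported in $(-2,2)$ and equal to $1$ near
$[0,1]$. Write $\chi(\ld)f(\ld)e^{\ld}=\int\psi(\tau)e^{-i\tau\ld}d\tau$. Then
$|\psi(\tau)|\le C\|f\|(1+\tau^2)^{-2}$ and $\int\psi=f(0)=0$. Therefore
$$f(h)=\int\psi(\tau)\bigl(e^{-(1+i\tau)h}-e^{-h}\bigr)d\tau,$$
and we apply \eqref{eq:har2} to $F(\zeta)=e^{-\zeta h}$.

(ii). For $0<s\le1$ the function $e^{-s\ld}-1+s\ld$ has norm $O(s^2)$.
By \eqref{eq:har} and (i),
$$s\,\dl(e^{-h})\le\dl(e^{-sh})\le\dl(I)+s|\om(h)|+Cs^2\dl(e^{-h}).$$
Choose $s$ so that $Cs\le1/2$.

(iii). Take $\gamma>0$ and a smooth function $\theta$ which vanishes on
$(-\infty,\gamma]$ and equals $1$ near $\sigma(h)\setminus\{0\}$. Then
$e^{-th}-P=\theta(h)e^{-th}$. For $t\ge1$, \eqref{eq:har} and (i) give
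$$t^{-1}\dl(e^{-h})\le\dl(e^{-th})\le\dl(P)+Ct^4e^{-\gamma t}\dl(e^{-h}).$$
A large $t$ shows that $\dl(e^{-h})\le C\dl(P)$. It remains to apply (i) to
$e^{-h}-P$, $h$ and $I-P$, each of which has the form $f(h)$ with $f(0)=0$.
\end{proof}

The next lemma turns an inequality for states into an inequality for all $\om$,
with a gain in the constant.

\begin{lemma}\label{lem:abs}
Let $K\ge0$ be hermitian, and let $D\in\BX$ satisfy $|\om(D)|\le\Lambda\,\om(K)$
for all states, where $\Lambda>0$. Then for $t>0$ and all $\om$ of norm at most $1$,
$$|\om(e^{-tK}De^{-tK})|\le\frac{2\Lambda}{t}\,\dl(e^{-2tK}).$$
\end{lemma}
\begin{proof}
Consider the entire function $\varphi(\zeta)=\om(e^{-\zeta K}De^{-(2t-\zeta)K})$.
Let $\zeta(s)$, $0\le s\le2t$, be the path which starts at $0$ and has velocity
$1+i$ on $[0,t]$ and $1-i$ on $[t,2t]$. Divide $[0,2t]$ into $2n$ equal intervals
$J_1,\dots,J_{2n}$, and let $\alpha_j$ be the velocity on $J_j$. For $|\ep_j|=1$
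and $|z|<1$ the numerical range of $\alpha_jK-z\ep_jD/\Lambda$ lies in the closed
right half-plane. Hence the product, taken from left to right,
$$F(z)=\prod_{j=1}^{2n}\exp\Bigl(-\frac tn\bigl(\alpha_jK-z\ep_jD/\Lambda\bigr)\Bigr)$$
is a contraction. We have $F(0)=e^{-2tK}$ and, by Duhamel's formula,
$$\om(F'(0))=\frac1\Lambda\sum_j\ep_j\int_{J_j}\varphi(\zeta(s))\,ds.$$
Choose the $\ep_j$ so that all terms are nonnegative, use \eqref{eq:car}, and let
$n\to\infty$. This gives
$\int_0^{2t}|\varphi(\zeta(s))|\,ds\le2\Lambda\dl(e^{-2tK})$.
The same holds for the conjugate path. The two paths bound a square with centre
$t$, whose sides are at distance $t/\sqrt2$ from the centre, and
$|d\zeta|=\sqrt2\,ds$. By Cauchy's formula,
$$|\varphi(t)|\le\frac1{2\pi}\cdot\frac{\sqrt2}{t}\cdot4\sqrt2\,\Lambda\,\dl(e^{-2tK})
\le\frac{2\Lambda}{t}\dl(e^{-2tK}).\qedhere$$
\end{proof}

\section{Structure properties of class (A)}

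We say that $T$ is of class \eqref{A} if
\begin{equation}\label{A}\tag{A}
\text{there is } r\in(0,1]\text{ such that }\|T+z(I-T)\|\le1
\text{ for all complex }|z|\le r.
\end{equation}
By \eqref{eq:disc} this means that $|\om(I-T)|\le r^{-1}\dl(T)$. The single value
$z=-r$ gives condition (D).

\begin{theorem}\label{thm:A}
In any Banach space the class \eqref{A} is a convex multiplicative semigroup which
contains all ground projections. Condition \eqref{A} implies that
$\|T^n-T^{n+1}\|\le1/(r(n+1))$.
\end{theorem}

The last assertion is Cauchy's estimate for the derivative of $(T+z(I-T))^{n+1}$
at $0$. Ground projections are of class \eqref{A} by Lemma \ref{lem:one}(iii).
The rest is contained in the following lemma.

\begin{lemma}\label{lem:A}
Let $S,T$ be of class \eqref{A}, and let $U=ST$ or $U=\alpha S+(1-\alpha)T$ with
$0<\alpha<1$. Then $U$ is of class \eqref{A}, and $\dl(S)+\dl(T)\le C\dl(U)$.
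\end{lemma}
\begin{proof}
For the convex combination this holds because the defect is affine and nonnegative.
For the product take a common $r$ for $S$ and $T$, and put
$$f(z,w)=\om\bigl((S+z(I-S))(T+w(I-T))\bigr).$$
On the torus $|z|=|w|=r$ the function $1-\re f$ is nonnegative and has mean
$\dl(U)$, so all its Fourier coefficients are bounded by $\dl(U)$. Hence each of
the three nonconstant coefficients of $f$ is bounded by $2r^{-2}\dl(U)$. Taking
$z,w\in\{0,1\}$ we see that $|\om(I-U)|$, $|\om(S-U)|$ and $|\om(T-U)|$ are at
most $6r^{-2}\dl(U)$.
\end{proof}

For hermitian projections there is an explicit constant. Its order of growth is
optimal already in $\C^2$, see \ref{num:rate}.

\begin{proposition}\label{prop:2m}
If $T$ is a convex combination of products of at most $m$ hermitian projections,
then $\|T^n-T^{n+1}\|\le2m/(n+1)$.
\end{proposition}
\begin{proof}
Replace each factor $P$ by $P+z(I-P)$, which is an isometry for $|z|=1$. We obtain
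a polynomial $F$ of degree at most $m$ with $F(0)=T$ and $F(1)=I$, whose values on
the unit disc are contractions. By \eqref{eq:car}, $|\om(I-T)|\le2m\dl(T)$.
\end{proof}

From now on $P_k$ is the ground projection of $h_k$. Multiplying by constants we
assume that $0\le h_k\le I/N$, and we put
$$H=h_1+\dots+h_N.$$
Thus $0\le H\le I$. In general $H$ has no gap.

\begin{lemma}\label{lem:comp}
\begin{itemize}
\item[(i)] If $V\in\pocc$ is complete, there is $C$ such that
$$|\om(e^{-tH}-V)|\le Ct\,\dl(V)\qquad(t\ge1).$$
\item[(ii)] There is $C$ such that for every $L$, every convex combination $W$ of
products of at most $L$ factors $P_k$, and every state $\om$,
$$|\om(I-W)|\le CL\,\om(H).$$
\end{itemize}
\end{lemma}
\begin{proof}
(i). Repeated use of Lemma \ref{lem:A} gives $|\om(I-V)|\le C\dl(V)$ and
$\dl(P_k)\le C\dl(V)$ for all $k$. By Lemma \ref{lem:one}(iii) it follows that
$\dl(I)+|\om(H)|\le C\dl(V)$. Parts (ii) and (i) of the same lemma now show that
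$\dl(e^{-H})$ and $|\om(e^{-H}-I)|$ are at most $C\dl(V)$. Finally,
$|\om(e^{-tH}-e^{-H})|\le(t-1)\dl(e^{-H})$ by \eqref{eq:har}.

(ii). It suffices to take $W=P_{k_l}\cdots P_{k_1}$ with $l\le L$. Put
$F(\zeta)=e^{-\zeta h_{k_l}}\cdots e^{-\zeta h_{k_1}}$. For a state $\om$,
$$\lim_{s\downarrow0}\frac{\dl(F(s))}s=\sum_j\om(h_{k_j})\le L\,\om(H).$$
Taking $t=1$ and $s\to0$ in \eqref{eq:har} we get
$\dl(F(1))\le|\om(I-F(1))|\le L\,\om(H)$. By Lemmas \ref{lem:one}(iii) and
\ref{lem:prod}(i), $W$ is $C$-close to $F(1)$, with $C$ independent of the product.
\end{proof}

\section{The ergodic decomposition}

This section is devoted to the following result, which takes the place of the
mean ergodic theorem.

\begin{theorem}\label{thm:dec}
In any Banach space, $e^{-tH}x\to0$ as $t\to\infty$ for all $x\in Z$.
If $X$ does not contain $c_0$, then $X=M+Z$.
\end{theorem}

We begin with a $C^*$-identity for exponentials. It comes from a polar
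decomposition of the kind established by Neeb \cite{Ne}. We include a direct proof.

\begin{lemma}\label{lem:cstar}
If $a,b$ are hermitian, then $\|e^be^a\|^2=\|e^ae^b\|^2=\|e^ae^{2b}e^a\|$.
\end{lemma}
\begin{proof}
Put $m(t)=e^{ta}e^{2tb}e^{ta}$. The real $t$ for which $\sigma(m(t))$ does not meet
$(-\infty,0]$ form an open set. Let $J$ be its component containing $0$. On $J$ we
have the real analytic functions
$$c(t)=\tfrac12\log m(t),\qquad u(t)=e^{tb}e^{ta}e^{-c(t)},$$
where the principal branch is used.

By the Campbell--Hausdorff theorem, the coefficients of $t^d$ in the Taylor series
of $c$ and of $\log u$ at $0$ are real Lie polynomials in $a,b$, homogeneous of
degree $d$. Reversal of the order of the letters multiplies such a polynomial by
$(-1)^{d-1}$. As formal series, $m$ and $c$ are fixed by the reversal, while $u$
goes to $e^{-c}e^{ta}e^{tb}=u^{-1}$. So only odd degrees occur in $c$, and only
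even degrees in $\log u$. A real Lie polynomial of degree $d$ in hermitian
operators is $i^{d-1}$ times a hermitian operator. Hence for small $t$ the operator
$c(t)$ is hermitian and $u(t)$ is an invertible isometry. The latter gives
$\|I+su^{-1}u'\|=1+o(s)$ for real $s\to0$, so $iu^{-1}u'$ is hermitian for small
$t$. By analyticity, $c$ and $iu^{-1}u'$ are hermitian on all of $J$. Therefore
$u(t)$ is an invertible isometry for all $t\in J$.

Suppose that $J$ has a finite end point $t_0$. The operators $m(t)^{\pm1}$ stay
bounded as $t\to t_0$, so $V(c(t))$ stays in an interval $[-R,R]$. For $\ld\le0$
the operator $(\ld-m(t))^{-1}$ is the Cauchy integral of
$(\ld-e^{2\zeta})^{-1}(\zeta-c(t))^{-1}$ over the boundary of the rectangle
$|\re\zeta|\le R+1$, $|\operatorname{Im}\zeta|\le1$. On this contour
$\|(\zeta-c(t))^{-1}\|\le1$. Thus $(\ld-m(t))^{-1}$ stays bounded as $t\to t_0$,
and $\ld-m(t_0)$ is invertible, a contradiction. So $J=\R$.

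With $u=u(1)$ and $c=c(1)$ we have $e^be^a=ue^c$, $e^ae^b=e^cu^{-1}$ and
$e^ae^{2b}e^a=e^{2c}$. Since $\|e^{2c}\|=\|e^c\|^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:dom}
For every $\ep>0$ there is $t_\ep>0$, depending only on $\ep$, with the following
property. If $a,K$ are hermitian, $0\le a\le I$ and $a\le K$, then
\begin{equation}\label{eq:dom1}
\|ae^{-tK}\|\le\ep,\qquad\|e^{-tK}a\|\le\ep\qquad(t\ge t_\ep).
\end{equation}
Moreover, for every ground projection $P$,
\begin{equation}\label{eq:dom2}
\|ay\|\le\ep\|y\|+t_\ep\|PKy\|\qquad(y\in\Ran P).
\end{equation}
\end{lemma}
\begin{proof}
Put $R=2/\ep$. By Lemma \ref{lem:one}(i) and (ii) there is $C_R$ such that
$$|\om(e^{2sa}-I)|\le C_R\,\om(a)\le C_R\,\om(K)$$
for all states and all $s\in[-R,R]$. By Lemmas \ref{lem:cstar} and \ref{lem:abs},
$$\|e^{sa}e^{-tK}\|^2=\|e^{-tK}e^{sa}\|^2=\|e^{-tK}e^{2sa}e^{-tK}\|
\le1+\frac{4C_R}t\le4$$
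for $t\ge t_\ep:=2C_R$. Since $e^{isa}$ is an isometry for real $s$, the functions
$e^{za}e^{-tK}$ and $e^{-tK}e^{za}$ are bounded by $2$ on the disc $|z|\le R$.
Cauchy's estimate gives \eqref{eq:dom1}.

As $\|x-e^{-tK}x\|\le t\|Kx\|$, it follows that
$\|ax\|\le\ep\|x\|+t_\ep\|Kx\|$ for all $x$. Now let $P$ be the ground projection
of $h$, and choose $w$ with $hw=(I-P)Ky$. Apply the last inequality to
$x=y-w/n$, with $K+nh$ in place of $K$. Since $(K+nh)x=PKy-Kw/n$, we obtain
\eqref{eq:dom2} as $n\to\infty$.
\end{proof}

The absence of $c_0$ is used only in the next lemma, a version of Vigier's theorem.

\begin{lemma}\label{lem:vig}
Let $Y$ be a Banach space which does not contain $c_0$, and let $b(t)$, $t\ge0$, be
a nondecreasing family of hermitian operators on $Y$ with $0\le b(t)\le I$.
Then $b(t)$ converges strongly as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $t_1<t_2<\cdots$. Every finite sum $\sum\pm(b(t_{j+1})-b(t_j))$ lies between
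$-I$ and $I$, so its norm is at most $1$. Thus $\sum(b(t_{j+1})-b(t_j))y$ is weakly
unconditionally Cauchy for every $y$. In a space without $c_0$ such a series
converges, by the Bessaga--Pe\l czy\'nski theorem \cite{BP}.
\end{proof}

We prove Theorem \ref{thm:dec} by induction, passing to the range of one
projection. Compression to this range destroys the gaps of the other operators.
The following lemma restores them. Before compressing, we move the operator along
an isospectral flow, in the spirit of Brockett's flows \cite{Br}, which is chosen
so that the compression increases.

\begin{lemma}\label{lem:flow}
Suppose that $X$ does not contain $c_0$, and that $h,g\ge0$ have gaps. Put
$Y=\Ker h$ and $Z_0=\overline{\Ran h+\Ran g}$, and assume $Y\neq\{0\}$. Then there
is a hermitian operator $b\ge0$ on $Y$ which has a gap and satisfies
$\Ker b\subset\Ker g$ and $\Ran b\subset Z_0$.
\end{lemma}
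\begin{proof}
We may assume that $h,g\le I$. Let $P$ be the ground projection of $h$, so that
$Y=\Ran P$. For hermitian $v$ put
$$\Phi(v)=\sum_{n\ge1}2^{-n}e^{iv/n}he^{-iv/n}.$$
Then $0\le\Phi(v)\le I$. Moreover, $\Phi$ is a Lipschitz map of the real Banach
space of hermitian operators with range in $Z_0$ into itself. So the problem
$$g'(t)=\Phi(g(t))-h,\qquad g(0)=g,$$
has a solution in this space for all $t\ge0$. The right-hand side equals
$i[g(t),\kappa(t)]$, where
$$\kappa(t)=\sum_{n\ge1}2^{-n}\int_0^{1/n}e^{isg(t)}he^{-isg(t)}\,ds$$
is hermitian. If $u'=-i\kappa u$ and $u(0)=I$, then $u(t)^{-1}g(t)u(t)$ has
derivative zero. Hence $g(t)=u(t)gu(t)^{-1}$ with an invertible isometry $u(t)$.
In particular, $0\le g(t)\le I$.

Let $b(t)=Pg(t)|_Y$. Since $h$ vanishes on $Y$,
$$b'(t)=P\Phi(g(t))|_Y\ge0.$$
By Lemma \ref{lem:vig}, $b(t)$ converges strongly to a hermitian operator
$b\ge b(0)\ge0$. Fix $y\in Y$. The function $b(t)y$ has a limit and a Lipschitz
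derivative, so $b'(t)y\to0$.

Fix $n$ and apply \eqref{eq:dom2} with $a=e^{ig(t)/n}he^{-ig(t)/n}$ and
$K=2^n\Phi(g(t))$. Here $PKy=2^nb'(t)y\to0$, and therefore $he^{-ig(t)/n}y\to0$.
As $h$ is invertible on $\Ker P$, this means that $(I-P)e^{-ig(t)/n}y\to0$.
Since $\|e^{-ig(t)/n}-I+ig(t)/n\|\le n^{-2}$, we get
$$\limsup_{t\to\infty}\|(I-P)g(t)y\|\le\|y\|/n.$$
This holds for every $n$, so
\begin{equation}\label{eq:inv}
g(t)y\to by\qquad(y\in Y).
\end{equation}

It follows at once that $\Ran b\subset Z_0$. Since $by\in Y$, we can iterate
\eqref{eq:inv}. We obtain $g(t)^my\to b^my$ for all $m$, and hence
$e^{-sg(t)}y\to e^{-sb}y$. Consequently,
$$\|e^{-sb}-e^{-s'b}\|\le\|e^{-sg}-e^{-s'g}\|\qquad(s,s'\ge0),$$
and $b$ has a gap because $g$ has one. Finally, let $by=0$. Then $e^{-tb}y=y$ for
all $t$, and \eqref{eq:dom1}, applied on $Y$ with $a=b(0)$ and $K=b$, gives
$Pgy=b(0)y=0$. By \eqref{eq:dom2} with $a=K=g$ we conclude that $gy=0$.
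\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
By \eqref{eq:dom1}, $\|e^{-tH}h_k\|\to0$ for each $k$. Since $\Ran h_k=\Ker P_k$,
this proves the first assertion.

The second is clear if $N=1$ or if $P_1=0$. Otherwise put $Y=\Ker h_1$, and for
$k=2,\dots,N$ let $b_k$ be given by Lemma \ref{lem:flow} for the pair $h_1,h_k$.
The induction hypothesis, applied on $Y$ to the ground projections of these $N-1$
operators, gives
$$Y=\bigcap_{k\ge2}\Ker b_k+\overline{\Ran b_2+\dots+\Ran b_N}\subset M+Z.$$
It remains to note that $X=Y+\Ker P_1$.
\end{proof}

\section{Proof of the Main Theorem}

The last ingredient transfers the first assertion of Theorem \ref{thm:dec} from
the semigroup $e^{-tH}$ to regular products.

\begin{theorem}\label{thm:reg}
In any Banach space, if $(T_n)$ is regular then $T_n\cdots T_1x\to0$ for all $x\in Z$.
\end{theorem}
\begin{proof}
We first insert a long factor $e^{-tH}$ into each dyadic block of the product, and
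then delete everything between these factors. Both operations multiply the defect
by at most a constant.

Let $n_i\le\beta i$ be as in the definition of regularity. Put
$$V_i=T_{n_i}\cdots T_{n_{i-1}+1},\qquad B_s=V_{2^{s+1}}\cdots V_{2^s+1}.$$
For $2^s<i\le2^{s+1}$ write $B_s=B_i'V_iB_i''$, where $B_i'$ and $B_i''$ are the
products of the factors to the left and to the right of $V_i$. Let $J_s$ be the set
of those $i$ in this range for which $n_i-n_{i-1}\le4\beta$. Since $B_s$ has at
most $\beta2^{s+1}$ factors $T_n$, we have $|J_s|\ge2^{s-1}$. The operators $V_i$
with $i\in\bigcup_sJ_s$ form a finite set. So by Lemma \ref{lem:comp}(i) there is
$C_1$ such that all of them satisfy
$$|\om(e^{-tH}-V_i)|\le C_1t\,\dl(V_i)\qquad(t\ge1).$$
By Lemma \ref{lem:comp}(ii) there is $C_2$ such that, for all $s$ and all states,
\begin{equation}\label{eq:between}
|\om(I-B_j''B_i')|\le C_22^s\om(H)\qquad(i\in J_s,\ j\in J_{s+1}).
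\end{equation}
Put $\ep=1/(8C_1)$, $R=\max(\ep,6C_2)$ and $\Gamma=1+\Gamma(1)$. Let $p<q$ be
integers with $\ep2^p\ge1$.

\emph{Insertion.} For $p\le s\le q$ and $\re\zeta>0$ consider the contraction
$$F_s(\zeta)=\frac1{|J_s|}\sum_{i\in J_s}B_i'\,e^{-\zeta2^sH}B_i''.$$
Apply Lemma \ref{lem:prod}(ii) to the factors $V_i$ of $B_s$, with
$D_i=e^{-\ep2^sH}-V_i$ for $i\in J_s$ and $D_i=0$ otherwise. It gives
$$|\om(F_s(\ep)-B_s)|\le\frac{2C_1\ep2^s}{2^{s-1}}\,\dl(B_s)=\frac12\dl(B_s).$$
Thus $F_s(\ep)$ and $B_s$ are $1$-close. By \eqref{eq:har} and Lemma \ref{lem:prod}(i),
\begin{equation}\label{eq:ins}
\dl(F_q(R)\cdots F_p(R))\le\frac R\ep\,\dl(F_q(\ep)\cdots F_p(\ep))
\le\frac{R\Gamma}\ep\,\dl(B_q\cdots B_p).
\end{equation}

\emph{Deletion.} The product $F_q(R)\cdots F_p(R)$ is the average, over all choices
of $i_s\in J_s$, of the operators
$$U=B_{i_q}'\,e^{-R2^qH}\,W_{q-1}\,e^{-R2^{q-1}H}\cdots W_p\,e^{-R2^pH}B_{i_p}'',
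\qquad W_s=B_{i_{s+1}}''B_{i_s}'.$$
Put $t_s=R2^{s+1}/3$, so that $t_s+t_{s-1}=R2^s$. Then
$$U=B_{i_q}'\,e^{-t_qH}\,G_{q-1}\cdots G_p\,e^{-t_{p-1}H}B_{i_p}'',
\qquad G_s=e^{-t_sH}W_se^{-t_sH}.$$
By \eqref{eq:between} and Lemma \ref{lem:abs},
$$|\om(G_s-e^{-2t_sH})|\le\frac{3C_2}R\,\dl(e^{-2t_sH})\le\frac12\dl(e^{-2t_sH}).$$
So $G_s$ and $e^{-2t_sH}$ are $1$-close, and Lemma \ref{lem:prod}(i) gives
$$\dl(B_{i_q}'e^{-\tau H}B_{i_p}'')\le\Gamma\dl(U),\qquad\tau=R(2^p+\dots+2^q).$$
Averaging and using \eqref{eq:ins}, we arrive at
\begin{equation}\label{eq:key}
\min_{i\in J_p,\,j\in J_q}\dl(B_j'e^{-\tau H}B_i'')\le C_3\,\dl(B_q\cdots B_p),
\end{equation}
where $C_3=R\Gamma^2/\ep$ does not depend on $p$ and $q$.

\emph{Conclusion.} Let $x\in Z$. The norms $\|T_n\cdots T_1x\|$ decrease to a limit
$d$. Suppose that $d>0$, and put $y_p=V_{2^p}\cdots V_1x$. Choose $\phi\in X^*$ of
norm $1$ with $\phi(B_q\cdots B_py_p)\ge d$, and apply \eqref{eq:key} to
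$\om(A)=\phi(Ay_p)/\|y_p\|$. We get
$$\|y_p\|-\max_{i\in J_p}\|e^{-\tau H}B_i''y_p\|\le C_3(\|y_p\|-d).$$
The subspace $Z$ is invariant under every $P_k$, so the finitely many vectors
$B_i''y_p$ lie in $Z$. By Theorem \ref{thm:dec} the maximum tends to $0$ as
$q\to\infty$. Hence $d\le C_3(\|y_p\|-d)$, which is false for large $p$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(i). The first assertion is contained in Theorem \ref{thm:A}. For the second, let
all operators act on the Banach space $\BX$ by left multiplication. The $P_k$
remain ground projections there, and the vector $I-P_k$ lies in the kernel of the
$k$th of them. So Theorem \ref{thm:reg} applies to this vector.

(ii). The contractions $T_n\cdots T_1$ are the identity on $M$, and they tend to
$0$ on $Z$ by Theorem \ref{thm:reg}. Hence $M\cap Z=\{0\}$. By Theorem
\ref{thm:dec}, $X=M\oplus Z$, and the assertion follows. For the iterates of an
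arbitrary $T\in\pocc$, keep only the projections with indices in $F_T$.

(iii). Let $x_0\in X$ and $x_n=P_{k_n}x_{n-1}$. We first show that
\begin{equation}\label{eq:areg}
\|x_n-x_{n-1}\|\to0.
\end{equation}
Take a probability density $\rho$ in the Schwartz class whose Fourier transform is
supported in a sufficiently small neighbourhood of $0$. Then
$P_k=\int e^{ith_k}\rho(t)\,dt$ for all $k$, as one sees separately on $\Ran P_k$
and on $\Ker P_k$. Restricting to the smallest closed subspace which contains $x_0$
and is invariant under all $h_k$, we may assume that $X$ is separable. By a theorem
of Lancien \cite{La} (see also \cite[Section 4]{FR}), a separable reflexive space
has an equivalent locally uniformly convex norm in which all invertible isometries
of the original norm remain isometries. We prove \eqref{eq:areg} in this norm.
The $P_k$ are still contractions, so $\|x_n\|$ decreases to some $d$.

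Let $\phi_m$ be a norming functional for $x_m$, and let $\psi_n$ be the weak$^*$
limit of $\phi_m\circ P_{k_m}\cdots P_{k_{n+1}}$ along a fixed free ultrafilter in
$m$. Then
$$\|\psi_n\|\le1,\qquad\psi_n(x_n)=d,\qquad\psi_{n-1}=\psi_n\circ P_{k_n}.$$
We now use a martingale, in the spirit of the theory of convolution powers
\cite{DL}. Let $\tau_1,\tau_2,\dots$ be independent with density $\rho$, and put
$u_n=e^{i\tau_nh_{k_n}}\cdots e^{i\tau_1h_{k_1}}$. The functionals
$\psi_n\circ u_n$ form a bounded martingale in the reflexive space $X^*$, so they
converge in norm almost surely \cite[Chapter V]{DU}. Fix an outcome for which they
converge, say to $\psi$, and put $y_n=u_n^{-1}x_n$. Then $\|y_n\|\to d$,
$\psi(y_n)\to d$ and $\|\psi\|\le1$. For a weak cluster point $y$ of $(y_n)$ we get
$\|y\|=\psi(y)=d$ and $\|y_n+y\|\to2d$. By local uniform convexity, $y_n\to y$.
Since $h_{k_n}x_n=0$, we have $y_n-y_{n-1}=u_{n-1}^{-1}(x_n-x_{n-1})$, and
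\eqref{eq:areg} follows.

The rest follows the induction of Amemiya and And\^o \cite{AA}. We claim that for
each $F\subset\{1,\dots,N\}$ the following holds: \emph{if $l_j\le m_j$,
$l_j\to\infty$, and $k_n\in F$ whenever $l_j<n\le m_j$, then $x_{m_j}-x_{l_j}\to0$
weakly.} This is trivial for the empty set. Let $F$ be a minimal set for which it
fails. Passing to a subsequence we may assume that $x_{l_j}\to v$ and
$x_{m_j}\to w$ weakly, with $v\neq w$, and, by minimality, that every $k\in F$
occurs in every interval $(l_j,m_j]$.

Fix $k\in F$, and let $r_j$ and $s_j$ be the places of its first and last
occurrence in this interval. By the claim for $F\setminus\{k\}$ and by
\eqref{eq:areg}, $x_{r_j}\to v$ and $x_{s_j}\to w$ weakly. Hence
$v,w\in\Ran P_k$. So $w-v$ lies in $\bigcap_{k\in F}\Ran P_k$. It also lies in the
closure of $\sum_{k\in F}\Ker P_k$, as does every $x_{m_j}-x_{l_j}$. By (ii),
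$v=w$, a contradiction.

The claim for $F=\{1,\dots,N\}$ shows that $(x_n)$ is weakly Cauchy, and hence
weakly convergent. Its limit lies in $M$, because each index occurs infinitely
often, and differs from $x_0$ by an element of $Z$. So the limit is $Ex_0$.
\end{proof}

\section{Appendix: the role of the hypotheses}

\begin{num}\label{num:c0}
{\bf Spaces containing $c_0$.}
Let $X_0$ be the space of convergent sequences in the Euclidean space $\C^2$, with
the supremum norm. It is isomorphic to $c_0$. Let $P_1$ and $P_2$ act on the $j$th
coordinate as the orthoprojections onto the lines spanned by $e=(1,0)$ and by
$(\cos\frac1j,\sin\frac1j)$. These are hermitian projections in $X_0$. For
$x=(e,e,\dots)$ the $j$th coordinate of $(P_1P_2)^nx$ is $\cos^{2n}(1/j)\,e$.
It tends to $0$ as $n\to\infty$ and to $e$ as $j\to\infty$. So $(P_1P_2)^nx$ does
not converge even weakly.

By Sobczyk's theorem, a separable space containing $c_0$ is isomorphic to
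$X_0\oplus_\infty X_1$ for some $X_1$. Extended by the identity on $X_1$, the two
projections remain hermitian. Together with part (ii) of the Main Theorem, this
proves the characterization stated in the Introduction.
\end{num}

\begin{num}\label{num:trace}
{\bf The trace class.}
The trace class of a separable Hilbert space is a separable dual, so it does not
contain $c_0$. Left and right multiplication by an orthoprojection $p$ are hermitian
projections in it, and their product $A\mapsto pAp$ is a ground projection.

\emph{In (iii), reflexivity cannot be replaced by the absence of $c_0$.}
By \cite{KM} there are three orthoprojections and a sequence
$\xi_n=p_{k_n}\xi_{n-1}$ which does not converge in norm. Each index occurs
infinitely often, by von Neumann's theorem. The sequence converges weakly to some
$\eta$, so $\lim\|\xi_n\|>\|\eta\|$. The operators
$A_n=\langle\cdot,\xi_n\rangle\xi_n$ satisfy $A_n=p_{k_n}A_{n-1}p_{k_n}$. Their only
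possible weak limit is $\langle\cdot,\eta\rangle\eta$, and the trace rules it out.

\emph{In (ii), an end point of the spectrum cannot be replaced by an arbitrary
isolated point.} Let $U_1,U_2$ be the self-adjoint unitaries in $\ell^2(\mathbb Z)$
induced by $j\mapsto-j$ and $j\mapsto1-j$. The hermitian operator
$A\mapsto U_kA-AU_k$ has spectrum $\{-2,0,2\}$, and its spectral projection at $0$
is $Q_kA=(A+U_kAU_k)/2$. Both $Q_k$ preserve the diagonal operators, which form the
space $\ell^1(\mathbb Z)$. If $A$ is a probability vector, a weak limit of
$(Q_1Q_2)^nA$ would be a probability vector fixed by $Q_1Q_2$. Since the $Q_k$ are
orthoprojections for the $\ell^2$-norm, it would be fixed by both of them, and so
be translation invariant. This is impossible. As $\|Q_k-I/2\|=1/2$, the example
also shows that (ii) does not extend to all projections of class (D).

\emph{In (ii), the series $\sum(T^n-T^{n+1})x$ need not converge unconditionally.}
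Let $p_1,p_2$ be defined on $\ell^2(\C^2)$ by the formulas of \ref{num:c0}. Put
$S=p_1p_2p_1$ and $TA=SAS$. The eigenvalues $\cos^2(1/j)$ of $S$ increase to $1$.
Given $m$ and $\ep>0$, choose alternately integers $n_1<\dots<n_{m+1}$ and
eigenvalues $\ld_1<\dots<\ld_m$ with $\ld_i^{n_i}>1-\ep$ and $\ld_i^{n_{i+1}}<\ep$.
Consider the matrix units built from the corresponding eigenvectors. The operator
$\sum_{l=1}^m(-1)^l(T^{n_l}-T^{n_{l+1}})$ multiplies the unit with indices $(i,j)$
by a number which tends to $(-1)^{\min(i,j)}$ as $\ep\to0$. For even $i$ and odd
$j$ this is the sign of $j-i$. Triangular truncation is unbounded on the trace
class \cite{KP}, so these operators are not uniformly bounded. By the uniform
boundedness principle, one of the series is not even weakly unconditionally Cauchy.
\end{num}

\begin{num}\label{num:rate}
{\bf The rate.}
Let $m\ge2$, $\zeta=e^{2\pi i/m}$ and $0<s<1$. Let $T$ be the product, in the
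natural order, of the orthoprojections of $\C^2$ onto the lines spanned by
$(\sqrt{1-s},\zeta^j\sqrt s)$, $j=1,\dots,m$. Up to complex conjugation,
$\ld=(1-s+s\zeta)^m$ is an eigenvalue of $T$. For $s=1/(2nm\sin^2(\pi/m))$ and
$n\to\infty$ we have
$$n\|T^n-T^{n+1}\|\ge n|\ld|^n|1-\ld|\longrightarrow
\frac1{e\sin(\pi/m)}\ge\frac m{e\pi}.$$
Thus the bound of Proposition \ref{prop:2m}, which holds in all Banach spaces, is
within the factor $2e\pi$ of the best one for the Euclidean space $\C^2$.
\end{num}

\end{document}
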